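\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Zpl}{\Z_{(p)}}
\newcommand{\Zplu}{\Z_{(p)}^{\times}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\floor}[1]{\left\lfloor#1\right\rfloor}
\DeclareMathOperator{\Hom}{Hom}
\let\le\leqslant
\let\ge\geqslant
\let\phi\varphi
\let\epsilon\varepsilon

\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Stable operations in integral $K$-theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

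\begin{abstract}
We give explicit topological bases for the algebras of degree zero
stable operations in connective and periodic complex $K$-theory with
integer coefficients. Each basis element is an infinite sum of
integer combinations of Adams operations. These algebras have two
topological generators, but not one, and their indecomposables are
$\widehat{\Z}\oplus\Z/2$. We also determine how small a basis can be.
In particular, there is a basis of periodic operations whose actions
on $\pi_{2n}$ and $\pi_{-2n}$ are bounded by $C^{n}n!^{\alpha}$ and
$C^{n}n!^{\beta}$ if and only if $1/\alpha+1/\beta\le1$. Outside this
range only combinations of the identity and complex conjugation
satisfy such bounds.
\end{abstract}

\keywords{$K$-theory operations, Adams operations, integer-valued polynomials}
\subjclass[2020]{Primary: 55S25; Secondary: 19L64, 13F20, 30B10}

\maketitle
\tableofcontents

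\section{Introduction}
\label{intro}

A stable Adams operation $\Psi^{a}$ multiplies $\pi_{2i}(K)$ by
$a^{i}$ for every integer~$i$, and so exists only when $a$ is
invertible in the coefficients. Over~$\Z$ this leaves the identity
and the conjugation~$\Psi^{-1}$, whose integer linear combinations we
call \emph{trivial}. Nevertheless the ring $K^{0}(K)$ of integral
stable operations is uncountable, as Adams and Clarke~\cite{ac}
deduced from the calculation of the cooperations in~\cite{ahs}.
Clarke, Crossley and Whitehouse~\cite{ccw05} drew attention to the
lack of any explicit non-trivial example, and they solved the
corresponding $p$-local problem. If $p$ is odd and $q$ is primitive
modulo~$p^{2}$, their Theorem~2.2 writes each degree zero operation
in $p$-local connective $K$-theory uniquely as
$$
\sum_{n\ge0}a_{n}(\Psi^{q}-1)(\Psi^{q}-q)\cdots(\Psi^{q}-q^{n-1}),
\qquad a_{n}\in\Zpl,
$$
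and their Theorem~6.2 is a periodic version of this.

Here we remove the localisation from both theorems. The idea is to
start from an unstable operation and to sieve out the primes one at a
time. In the connective case, at the prime~$p$ we replace each
$\Psi^{a}$ for which $p$ divides~$a$ by
$\sum_{j=1}^{p-1}(-1)^{j-1}\binom{p-1}{j}\Psi^{a+jd}$, where $d$ is
the product of the primes less than~$p$. Starting from~$\Psi^{3}$, we
obtain the sequence
$$
\Psi^{3},\qquad 2\Psi^{5}-\Psi^{7},\qquad
-\Psi^{7}+8\Psi^{11}-12\Psi^{17}+8\Psi^{23}-2\Psi^{29},\qquad\dots.
$$
Its limit is a non-trivial element of $k^{0}(k)$, which acts on
$\pi_{0},\pi_{2},\pi_{4},\dots$ as
$1,\,3,\,1,\,-93,\,-63359,\,\dots$. A second substitution deals with
the negative degrees of the periodic theory. By sieving suitable
starting elements we obtain topological bases for $k^{0}(k)$
and~$K^{0}(K)$, which remain bases over every subring of~$\Q$
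(Theorem~\ref{basis}).

Integral bases are necessarily more complicated than $p$-local ones,
and we prove three sharp results which measure the difference. First,
a basis can consist of polynomials in two operations, but not of
polynomials in one, even when finitely many primes are inverted
(Theorem~\ref{ring}). Secondly, in the periodic theory slow growth in
positive degrees forces fast growth in negative degrees. There is a
basis whose actions on $\pi_{2n}$ and $\pi_{-2n}$ are bounded by
$C^{n}n!^{\alpha}$ and $C^{n}n!^{\beta}$ when
$1/\alpha+1/\beta\le1$, and otherwise every operation with such
bounds is trivial (Theorem~\ref{twosided}). Thirdly, we find the
exact conformal radius of the domains on which the Chern character of
the image of the Hopf bundle can be holomorphic
(Theorem~\ref{domain}). This yields a natural boundary theorem for
the operations of least growth.

The mere existence of integral bases is not new. It follows by
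duality from~\cite{ac}, and Johnson~\cite{johnson} studied the
congruences satisfied by the action on coefficients. The closest
earlier work is that of Merkurjev and Vishik~\cite{mv}, who describe
topological bases, over $\widehat{\Z}$ and over~$\Z$, for the stable
operations in the algebraic versions of the two theories. Their
approach rests on Adams operations with profinite indices and
coefficients. Naumann and Sprang~\cite{ns} solve closely related
systems of congruences recursively, and observe that non-zero
solutions grow rapidly. Our contribution is the formula in terms of
ordinary Adams operations with integer coefficients, together with
the ring structure and the sharp bounds. The bounds are analogous to
questions about pseudo-polynomials~\cite{hall,pz,dr}, and we indicate
below where methods from that subject are used.

The paper is arranged as follows. Section~\ref{coops} collects what we
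need about cooperations, and Section~\ref{integral} constructs the
bases. In Section~\ref{ringstructure} we find the number of
generators and the indecomposables of the two rings.

Section~\ref{hopf} concerns the action on the Hopf bundle. It is
applied in Section~\ref{periodic} to growth in the periodic theory,
and in Section~\ref{analytic} to analytic continuation. An appendix
contains two elementary estimates.

Throughout, $p$ denotes a prime, possibly~$2$, and $\nu_{p}$ is the
$p$-adic valuation. We write $P_{n}$ for the product of the primes
$p\le n$.

\section{Cooperations and the action on coefficients}
\label{coops}

We treat the two theories together. Let $\cA$ be $k^{0}(k)$
or~$K^{0}(K)$, and let $\cC$ be $K_{0}(k)$ or $K_{0}(K)$,
respectively. Our topological input is the following;
see~\cite{ahs,ac,ccw01,ccw05}. We have
$$
K_{0}(K)=\bigl\{\,g\in\Q[w,w^{-1}]:g(\Zplu)\subseteq\Zpl
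\text{ for all $p$}\,\bigr\}
$$
and $K_{0}(k)=K_{0}(K)\cap\Q[w]$. For a subring $R$ of~$\Q$, the
Kronecker pairing identifies the degree zero stable operations in the
theory with coefficients in~$R$ with $\Hom(\cC,R)$. In particular
$\cA=\Hom(\cC,\Z)$. An operation $\phi$ acts on $\pi_{2i}$ as
multiplication by its \emph{eigenvalue}
$$
\lambda_{i}(\phi)=\langle\phi,w^{i}\rangle.
$$
The $\lambda_{i}$ are ring homomorphisms, and together they
determine~$\phi$. For an integer $a\ne0$ we regard $\Psi^{a}$ as the
element $g\mapsto g(a)$ of $\Hom(\cC,\Q)$. A sequence of operations
converges if each of its eigenvalues is eventually constant.

We need to enumerate the degrees. In the connective case put
$r_{n}=0$ for all~$n$. In the periodic case choose any sequence with
$r_{0}=0$ and $r_{n}-r_{n-1}\in\{0,1\}$ such that $r_{n}$ and
$n-r_{n}$ tend to infinity. Let
$$
E_{n}=\{-r_{n},\dots,n-r_{n}\},\qquad E_{-1}=\emptyset,
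$$
and let $e_{n}$ be the element of $E_{n}$ which is not in~$E_{n-1}$.
Thus $e_{n}=n$ in the connective case, while $r_{n}=\floor{n/2}$
gives the enumeration $0,1,-1,2,-2,\dots$ of~\cite{ccw05}. Let
$\cC_{n}$ consist of the elements of~$\cC$ whose exponents lie
in~$E_{n}$, and let $B_{n}$ be the ideal of those $\phi\in\cA$ with
$\lambda_{i}(\phi)=0$ for all $i\in E_{n-1}$.

\begin{defn}
For $n\ge0$ let
$$
\mu_{p}(n)=\sum_{s\ge0}\floor{\frac{n}{p^{s}(p-1)}}
\qquad\text{and}\qquad
M_{n}=\prod_{p\le n+1}p^{\mu_{p}(n)}.
$$
If $u_{0}<u_{1}<\cdots$ are the positive integers prime to~$p$, let
$$
g_{p,n}(w)=p^{-\mu_{p}(n)}(w-u_{0})\cdots(w-u_{n-1}).
$$
\end{defn}

The $M_{n}$ are Minkowski's numbers $1,2,24,48,5760,\dots$. The next
lemma is a standard instance of the theory of
$p$-orderings~\cite{bhargava}.

\begin{lemma}\label{local}
The polynomial $g_{p,n}$ maps $\Zplu$ into~$\Zpl$. The value
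$g_{p,n}(u_{m})$ is zero for $m<n$ and is a unit for $m=n$. The
elements $w^{-r_{n}}g_{p,m}$, for $0\le m\le n$, form a $\Zpl$-basis
of $\cC_{n}\otimes\Zpl$.
\end{lemma}

\begin{proof}
Any $p^{s}(p-1)$ consecutive terms of $(u_{m})$ represent each unit
modulo $p^{s+1}$ once. So if $x\in\Zplu$, the number of $m<n$ with
$u_{m}\equiv x\bmod p^{s+1}$ is at least
$\floor{n/(p^{s}(p-1))}$, with equality for $x=u_{n}$. Summing
over~$s$ gives the first two statements.

A Laurent polynomial which maps $\Zplu$ into $\Zpl$ belongs to
$K_{0}(K)$ once the denominators prime to~$p$ are cleared. Hence
$\cC_{n}\otimes\Zpl$ consists of all such Laurent polynomials with
exponents in~$E_{n}$. The last statement follows by evaluating at
$u_{0},\dots,u_{n}$ in turn.
\end{proof}

\begin{lemma}\label{leading}
Let $R$ be a subring of~$\Q$. If $\xi\in\Hom(\cC_{n},R)$ and
$\lambda_{i}(\xi)=0$ for $i\in E_{n-1}$, then
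$\lambda_{e_{n}}(\xi)\in M_{n}R$.
\end{lemma}

\begin{proof}
Suppose $p$ is not invertible in~$R$. Then
$\langle\xi,w^{-r_{n}}g_{p,n}\rangle\in\Zpl$. This number is
$\lambda_{e_{n}}(\xi)$ times either the leading or the constant
coefficient of~$g_{p,n}$, and both of these have
valuation~$-\mu_{p}(n)$.
\end{proof}

We call a sequence $(\phi_{n})_{n\ge0}$ in $\cA$ a \emph{triangular
basis} if $\phi_{n}\in B_{n}$ and $\lambda_{e_{n}}(\phi_{n})=M_{n}$
for all~$n$.

\begin{cor}\label{triangular}
If $(\phi_{n})$ is a triangular basis, each element of $\Hom(\cC,R)$
is uniquely of the form $\sum_{n\ge0}a_{n}\phi_{n}$ with
$a_{n}\in R$. Moreover $\cA/B_{n}=\Hom(\cC_{n-1},\Z)$, with basis
$\phi_{0},\dots,\phi_{n-1}$.
\end{cor}

\begin{proof}
If $\phi$ and $\sum_{m<n}a_{m}\phi_{m}$ have the same eigenvalues
on~$E_{n-1}$, Lemma~\ref{leading} provides a unique $a_{n}\in R$
which extends the agreement to~$E_{n}$. Both statements follow by
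induction.
\end{proof}

\section{Degree zero operations in integral $K$-theory}
\label{integral}

Let $L_{n}\subset\Hom(\cC,\Q)$ be the free abelian group on the
elements $a^{r_{n}}\Psi^{a}$, where $a$ runs over the positive
integers prime to~$P_{n+1}$. It is a subring.

\begin{lemma}\label{Ln}
The elements of $L_{n}$ take integer values on~$\cC_{n}$.
\end{lemma}

\begin{proof}
Write $g\in\cC_{n}$ as $w^{-r_{n}}h$, so that
$\langle a^{r_{n}}\Psi^{a},g\rangle=h(a)$. If $p\le n+1$, then
$h(a)\in\Zpl$ because $a\in\Zplu$. If $p>n+1$, then $\mu_{p}(m)=0$
for $m\le n$, and $h\in\Zpl[w]$ by Lemma~\ref{local}.
\end{proof}

Fix $n\ge1$ and write $r=r_{n-1}$. For positive integers $a$ and~$d$
let
$$
\nabla_{n}(a,d)=\sum_{j=0}^{n}(-1)^{j}\binom{n}{j}(a+jd)^{r}\,\Psi^{a+jd}.
$$
Up to sign, the $i$th eigenvalue of this operation is an $n$th
difference of the function~$x^{r+i}$. Therefore
\begin{equation}\label{nabla}
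\lambda_{i}\bigl(\nabla_{n}(a,d)\bigr)=
\begin{cases}
0,&\text{if $i\in E_{n-1}$,}\\
(-1)^{n}n!\,d^{n},&\text{if $i=n-r$,}\\
n!\,d^{n}\big/\prod_{j=0}^{n}(a+jd),&\text{if $i=-r-1$.}
\end{cases}
\end{equation}

For $a$ prime to $P_{n+1}$, put
$\Pi_{n}(a)=\prod_{j=1}^{n}(a+jP_{n+1})$. This is congruent to
$n!\,P_{n+1}^{n}$ modulo~$a$, and so is prime to~$a$. Let $s_{n}(a)$
be the least non-negative multiple of $\Pi_{n}(a)$ which is congruent
to $1$ modulo~$a$.

\begin{defn}\label{sieve}
Define an additive map $T_{n}$ on $L_{n-1}$ by making the following
two substitutions in turn.
\begin{enumerate}
\item If $n+1$ is prime, replace each $a^{r}\Psi^{a}$ for which $n+1$
divides~$a$ by
$$a^{r}\Psi^{a}-\nabla_{n}(a,P_{n}).$$
\item If $e_{n}<0$, replace each $a^{r}\Psi^{a}$ in the result by
$$a^{r}\Psi^{a}-s_{n}(a)\nabla_{n}(a,P_{n+1}).$$
\end{enumerate}
\end{defn}

\begin{prop}\label{converge}
The map $T_{n}$ is a well-defined homomorphism $L_{n-1}\to L_{n}$
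which preserves the eigenvalues on~$E_{n-1}$. For $\xi\in L_{n}$, the
series
$$
\Sigma_{n}\xi=\xi+\sum_{m>n}(T_{m}-1)T_{m-1}\cdots T_{n+1}\xi
$$
converges to an element of~$\cA$ having the same eigenvalues as $\xi$
on~$E_{n}$.
\end{prop}

\begin{proof}
The first substitution removes the index~$a$ and introduces the
indices $a+jP_{n}$ for $1\le j\le n$. These are prime to $P_{n}$
because $a$ is, and they are not divisible by the prime $n+1$ because
$a$ is. After the first step, whether or not $n+1$ is prime, all the
indices are therefore prime to~$P_{n+1}$. If $e_{n}>0$, then
$r_{n}=r$ and we have reached~$L_{n}$.

If $e_{n}<0$, then $r_{n}=r+1$. The second substitution keeps the
indices prime to~$P_{n+1}$. It gives $\Psi^{a}$ the coefficient
$(1-s_{n}(a))a^{r}$, which is divisible by~$a^{r+1}$. For
$b=a+jP_{n+1}$ with $1\le j\le n$, it gives $\Psi^{b}$ a coefficient
divisible by $s_{n}(a)b^{r}$, and hence by~$b^{r+1}$. So again the
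result lies in~$L_{n}$. By~\eqref{nabla}, neither substitution
changes the eigenvalues on~$E_{n-1}$.

It follows that the series converges, and that on $\cC_{m}$ its sum
agrees with the partial sum $T_{m}\cdots T_{n+1}\xi\in L_{m}$. By
Lemma~\ref{Ln} it is integer-valued on every~$\cC_{m}$.
\end{proof}

We now choose the elements to be sieved. For $n\ge1$, let $q=q_{n}$
be the least odd integer greater than~$1$ which is primitive modulo
$p^{2}$ for every odd prime $p\le n+1$. Define elements of $L_{n}$ by
$$
\xi_{n}=\prod_{i\in E_{n-1}}\bigl(q^{r_{n}}\Psi^{q}-q^{r_{n}+i}\bigr),
\qquad
\eta_{n}=
\begin{cases}
(-1)^{n}\nabla_{n}(1,P_{n+1}),&\text{if $e_{n}>0$,}\\
\Pi_{n}(1)\nabla_{n}(1,P_{n+1}),&\text{if $e_{n}<0$.}
\end{cases}
$$
Apart from a power of $q$, the first of these is the product used
in~\cite{ccw05}. The eigenvalues of both vanish on~$E_{n-1}$, and
their eigenvalues at $e_{n}$ are, respectively,
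$$
x_{n}=\prod_{i\in E_{n-1}}\bigl(q^{r_{n}+e_{n}}-q^{r_{n}+i}\bigr)
\qquad\text{and}\qquad
y_{n}=n!\,P_{n+1}^{n}.
$$

\begin{lemma}\label{gcd}
The greatest common divisor of $x_{n}$ and $y_{n}$ is~$M_{n}$.
\end{lemma}

\begin{proof}
Both are divisible by $M_{n}$, by Lemmas~\ref{leading} and~\ref{Ln}.
We have $\nu_{2}(y_{n})=n+\nu_{2}(n!)=\mu_{2}(n)$, and
$\nu_{p}(y_{n})=0$ for $p>n+1$. Now let $p\le n+1$ be odd. Up to sign
and a power of~$q$, the number $x_{n}$ is
$\prod_{j=1}^{n}(q^{j}-1)$. Since $p^{s+1}$ divides $q^{j}-1$
exactly when $p^{s}(p-1)$ divides~$j$, we obtain
$\nu_{p}(x_{n})=\mu_{p}(n)$.
\end{proof}

\begin{defn}\label{phidef}
Let $\phi_{0}=1$. For $n\ge1$, write $M_{n}=b_{n}x_{n}+c_{n}y_{n}$ in
integers, with $b_{n}\ge0$ as small as possible, and let
$$
\phi_{n}=\Sigma_{n}(b_{n}\xi_{n}+c_{n}\eta_{n}).
$$
\end{defn}

In the connective case $\phi_{1}=\Sigma_{1}\Psi^{3}-1$, where
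$\Sigma_{1}\Psi^{3}$ is the operation described in the Introduction,
and
$$
\phi_{2}=\Sigma_{2}\bigl(2(\Psi^{25}-6\Psi^{5}+5)
-13(\Psi^{13}-2\Psi^{7}+1)\bigr).
$$
In the periodic case, with $r_{n}=\floor{n/2}$, we have
$s_{2}(5)=561$ and $s_{2}(7)=988$, and $\Sigma_{1}\Psi^{3}$ acts on
$\pi_{-2}$, $\pi_{0}$ and $\pi_{2}$ as $-45$, $1$ and~$3$.

\begin{thm}\label{basis}
Let $\cA$ be $k^{0}(k)$ or $K^{0}(K)$. The operations $\phi_{n}$ form
a triangular basis, and every element of $\cA$ has a unique expansion
$$
\sum_{n\ge0}a_{n}\phi_{n},\qquad a_{n}\in\Z.
$$
For any subring $R$ of $\Q$, the same holds, with $a_{n}\in R$, for
the theory with coefficients in~$R$.
\end{thm}

\begin{proof}
By Proposition~\ref{converge}, $\phi_{n}$ lies in $B_{n}$ and
$\lambda_{e_{n}}(\phi_{n})=b_{n}x_{n}+c_{n}y_{n}=M_{n}$. Now apply
Corollary~\ref{triangular}.
\end{proof}

\begin{remark}
Taking $R=\Zpl$ gives bases for the algebras of~\cite{ccw05},
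including the periodic $2$-local algebra, for which the details are
omitted there. The product and coproduct of the $\phi_{n}$ can be
computed from their eigenvalues by back substitution, but we have no
formulas for them as compact as the $p$-local ones.
\end{remark}

\section{The ring structure of $k^{0}(k)$ and $K^{0}(K)$}
\label{ringstructure}

For odd $p$, the $p$-local algebra is a completion of
$\Zpl[\Psi^{q}]$ and has indecomposables~$\Z_{p}$
\cite[Sections 3 and~6]{ccw05}. The following theorem gives the
integral counterparts. We write $I=B_{1}$ for the augmentation ideal.

\begin{thm}\label{ring}\quad\par
\begin{enumerate}
\item\label{two} There are $\sigma,\tau\in I$ such that
$\Z[\sigma,\tau]$ is dense in~$\cA$. Hence $\cA$ has a triangular
basis consisting of polynomials in $\sigma$ and~$\tau$.
\item\label{one} If $R=\Z[1/N]$, where $N\ge1$, no element generates
a dense $R$-subalgebra of $\Hom(\cC,R)$.
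\item\label{indec} $I/I^{2}\cong\widehat{\Z}\oplus\Z/2$. In
particular, $\cA$ is not Noetherian.
\end{enumerate}
\end{thm}

For a given prime $p$, let $Q_{n}=\cA/(p\cA+B_{n})$. The kernel of
$Q_{n+1}\to Q_{n}$ is the line~$\F_{p}\phi_{n}$.

\begin{lemma}\label{lift}
Suppose that $n\ge3$ and that $\sigma,\tau\in\cA$ generate the
algebra~$Q_{n}$. Then $\sigma$ and $\tau+c\phi_{n}$ generate
$Q_{n+1}$ for some $c\in\F_{p}$.
\end{lemma}

\begin{proof}
By Lemma~\ref{local}, the ring
$(\cA/B_{n+1})\otimes\Zpl=\Hom(\cC_{n},\Zpl)$ is spanned by the
$\Psi^{u}$ with $u$ prime to~$p$. The class of $\Psi^{u}$ modulo~$p$
depends only on $u$ modulo a sufficiently high power~$p^{s}$. Thus
$Q_{n+1}$ is a quotient of the group algebra
$\F_{p}[(\Z/p^{s})^{\times}]$.

Let $p$ be odd, so that $Q_{n+1}$ is generated by one element~$y$.
The subalgebra generated by $\sigma$ and $\tau+c\phi_{n}$ maps
onto~$Q_{n}$. If it is proper, it is a complement to
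$\F_{p}\phi_{n}$, and different values of~$c$ cannot give the same
complement. But any complementary subalgebra maps isomorphically
to~$Q_{n}$, and so is generated by an element $y+c'\phi_{n}$, where
necessarily $c'\ne0$. There are thus at most $p-1$ of them, and some
$c$ has the required property.

If $p=2$, then $Q_{n+1}$ is local, with nilpotent maximal
ideal~$\mathfrak m$, and $\dim\mathfrak m/\mathfrak m^{2}\le2$. Put
$\psi=1-\Psi^{-1}$. Then $1,\psi,\phi_{2}$ is a basis
of~$\cA/B_{3}$, in which $\psi^{2}=2\psi$,
$\phi_{2}^{2}=24\phi_{2}$, and $\psi\phi_{2}$ is $0$ or~$2\phi_{2}$.
So the maximal ideal of $Q_{3}$ has dimension~$2$ and square zero.
Hence $Q_{3}=Q_{n+1}/\mathfrak m^{2}$, and $\sigma$ and $\tau$ already
generate~$Q_{n+1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ring}]
\eqref{two}\quad
Suppose that $\sigma,\tau\in I$ generate $\cA/B_{n}$ and that the
eigenvalues of $\sigma$ on $E_{n-1}$ are distinct. For $n=3$ this
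holds with $\sigma=1-\Psi^{-1}+\phi_{2}$ and $\tau=\phi_{2}$. Add a
multiple of $\phi_{n}$ to $\sigma$ so that its eigenvalues on $E_{n}$
are distinct. Then the image of $\Z[\sigma]$ has finite index
in~$\cA/B_{n+1}$. Apply Lemma~\ref{lift} at the primes dividing this
index. The Chinese remainder theorem gives $c\in\Z$ such that
$\sigma$ and $\tau+c\phi_{n}$ generate~$\cA/B_{n+1}$. These
successive modifications converge to the required elements. Note that
all the eigenvalues of the resulting $\sigma$ are distinct.

\eqref{one}\quad
Suppose that $R[\phi]$ is dense, and write
$\lambda_{i}=\lambda_{i}(\phi)$. Then $\lambda_{i}-\lambda_{j}$
divides $\lambda_{i}(\phi')-\lambda_{j}(\phi')$ in~$R$ for every
operation~$\phi'$. Taking $\phi'=\phi_{n}$ for all $n$ shows that the
$\lambda_{i}$ are distinct. Taking $\phi'=\Psi^{-1}$ shows that, for
odd~$i$, both $\lambda_{i}-\lambda_{0}$ and $\lambda_{2}-\lambda_{i}$
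are units of $\Z[1/2N]$. So the non-zero number
$\lambda_{2}-\lambda_{0}$ is a sum of two such units in infinitely
many ways. This contradicts Mahler's finiteness theorem for the unit
equation~\cite{mahler}.

\eqref{indec}\quad
Let $I_{n}=I/B_{n}$, a free abelian group of rank $n-1$. As an ideal
it is generated by $\sigma$ and~$\tau$, so that
$(x,y)\mapsto\sigma x+\tau y$ gives an exact sequence
$$
0\to Z_{n}\to I_{n}\oplus I_{n}\to I_{n}^{2}\to0.
$$
Multiplication by $\sigma$ is injective on~$I_{n}$. Hence
$I_{n}/I_{n}^{2}$ is finite, $Z_{n}$ has rank $n-1$, and the elements
$(\tau x,-\sigma x)$, for $x\in I_{n}$, form a subgroup of finite
index in~$Z_{n}$. This subgroup lies in the image of $Z_{m}$ for all
$m\ge n$, so the system $(Z_{n})$ satisfies the Mittag-Leffler
condition. It follows that
$\varprojlim I_{n}^{2}=\sigma I+\tau I$, which must then
equal~$I^{2}$. Since the maps $I_{n+1}^{2}\to I_{n}^{2}$ are onto, we
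obtain $I/I^{2}=\varprojlim I_{n}/I_{n}^{2}$.

The algebra $\varprojlim\,(\cA/B_{n})\otimes\Z_{p}$ of $p$-adic
operations is the completed group algebra
$\Z_{p}[[\Z_{p}^{\times}]]$; see~\cite{clarke,mitchell}. If $J$ is
its augmentation ideal, compactness shows that the pro-$p$ part of
$\varprojlim I_{n}/I_{n}^{2}$ is~$J/J^{2}$. This is the maximal
pro-$p$ quotient of~$\Z_{p}^{\times}$, namely $\Z_{p}$ for odd~$p$
and $\Z_{2}\oplus\Z/2$ for $p=2$. Finally, if $I$ were a finitely
generated ideal, $I/I^{2}$ would be a finitely generated abelian
group.
\end{proof}

\section{The action on the Hopf bundle}
\label{hopf}

Let $X$ denote the Hopf bundle, so that
$K^{0}(\C P^{\infty})=\Z[[X-1]]$. The image of $X$ under
$\phi\in\cA$, and the Chern character of that image, are the formal
series
$$
F_{\phi}(X)=\sum_{n\ge0}\Bigl\langle\phi,\binom{w}{n}\Bigr\rangle(X-1)^{n},
\qquad
f_{\phi}(z)=F_{\phi}(e^{z})=\sum_{n\ge0}\lambda_{n}(\phi)\frac{z^{n}}{n!}.
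$$
Having integer coefficients, $F_{\phi}$ converges on the disc
$|X-1|<1$ in the completed algebraic closure $\C_{p}$ of~$\Q_{p}$.
This disc is preserved by multiplication by $p$th roots of unity. The
next lemma is the familiar identity satisfied by a $p$-adic measure
supported on the units.

\begin{lemma}\label{trace}
For every $p$, we have $\sum_{\zeta^{p}=1}F_{\phi}(\zeta X)=0$ on
this disc.
\end{lemma}

\begin{proof}
Expanding in the $g_{p,n}$ and using Lemma~\ref{local}, we see that
$|\langle\phi,g\rangle|\le\sup_{m}|g(u_{m})|$ for $g\in\C_{p}[w]$.
Take $x$ in the disc and let
$$
G_{N}(w)=\sum_{\zeta^{p}=1}\sum_{n<N}\binom{w}{n}(\zeta x-1)^{n}.
$$
Since $\sum_{\zeta}(\zeta x)^{u_{m}}=0$, the binomial theorem gives
$|G_{N}(u_{m})|\le\max_{\zeta}|\zeta x-1|^{N}$ for all~$m$. Hence
$\langle\phi,G_{N}\rangle\to0$ as $N\to\infty$.
\end{proof}

\begin{lemma}\label{entire}
If $f_{\phi}$ converges on the whole of~$\C$, then $\phi$ is trivial.
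\end{lemma}

\begin{proof}
The P\'olya--Carlson theorem~\cite{carlson} states that a power
series with integer coefficients which converges in the unit disc
either is rational or has the unit circle as a natural boundary. As
$F_{\phi}(X)=f_{\phi}(\log X)$ is holomorphic off $(-\infty,0]$, it is
rational. It has no poles in $\C^{\times}$, because
$F_{\phi}(e^{z})$ is entire. So $X^{N}F_{\phi}$ is a polynomial for
some~$N$, and it lies in $\Z[[X-1]]$. Thus $F_{\phi}=\sum c_{a}X^{a}$
is a Laurent polynomial over~$\Z$.

Lemma~\ref{trace} shows that $c_{a}=0$ if $a$ is divisible by any
prime. Therefore $\phi-c_{1}-c_{-1}\Psi^{-1}$ has $\lambda_{n}=0$ for
$n\ge0$. In the periodic case its other eigenvalues vanish too, since
$w^{n}(w^{p-1}-1)/p\in\cC$ gives
$\lambda_{n}\equiv\lambda_{n+p-1}\bmod p$ for all~$p$.
\end{proof}

\begin{prop}\label{ode}
If $F_{\phi}$ satisfies a non-zero homogeneous linear differential
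equation with coefficients in $\Q[X]$, then $\phi$ is trivial.
\end{prop}

\begin{proof}
Put $F=F_{\phi}$ and $D=X\,d/dX$. Write the equation as
$\sum_{i=0}^{l}A_{i}(X)D^{i}F=0$, with $A=A_{l}\ne0$. Choose $p$ so
that no quotient of two non-zero roots of $A$ is a primitive $p$th
root of unity. Then $A$ and
$H=\prod_{\zeta^{p}=1,\,\zeta\ne1}A(\zeta X)$ generate the unit ideal
of $\cO=\C_{p}[X,X^{-1}]$. We work in the field of fractions of the
ring of power series converging on the $p$-adic disc.

The $D^{i}F$ span a finitely generated $\cO[1/A]$-module. The
substitution $X\mapsto\zeta X$ commutes with~$D$, so the
$D^{i}F(\zeta X)$ with $\zeta\ne1$ span a finitely generated
$\cO[1/H]$-module. By Lemma~\ref{trace}, this module contains all
the~$D^{i}F$. Both rings are Noetherian, and so for large $m$ and $s$
both $A^{s}D^{m}F$ and $H^{s}D^{m}F$ lie in $\sum_{i<m}\cO D^{i}F$.
Hence
$$
D^{m}F=\sum_{i<m}h_{i}(X)D^{i}F,\qquad h_{i}\in\cO.
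$$
Since $F$ has rational coefficients, we may apply a $\Q$-linear
retraction $\C_{p}\to\Q$ and assume that $h_{i}\in\Q[X,X^{-1}]$. Then
$f_{\phi}$ is a formal solution of
$f^{(m)}=\sum_{i<m}h_{i}(e^{z})f^{(i)}$. This equation is monic with
entire coefficients, so $f_{\phi}$ is entire and
Lemma~\ref{entire} applies.
\end{proof}

\section{The growth of operations in periodic $K$-theory}
\label{periodic}

The eigenvalues of the $\phi_{n}$ can be made smaller by the
reduction which Hall~\cite{hall} used for pseudo-polynomials. This
works in both theories.

\begin{prop}\label{reduced}
There is a unique triangular basis $(\bar\phi_{n})$ such that
$0\le\lambda_{e_{m}}(\bar\phi_{n})<M_{m}$ whenever $m>n$. The
operation $\bar\phi_{n}$ is non-trivial for $n\ge2$.
\end{prop}

\begin{proof}
In $\phi_{n}+\sum_{m>n}a_{m}\phi_{m}$ there is, for each $m$ in turn,
exactly one integer $a_{m}$ which puts the eigenvalue at $e_{m}$ in
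the required range. The only trivial operation in $B_{2}$ is zero.
\end{proof}

We have $\bar\phi_{0}=1$ and $\bar\phi_{1}=1-\Psi^{-1}$. In the
connective case the eigenvalues of $\bar\phi_{2}$ begin
$0,\,0,\,24,\,24,\,4080,\,4080,\,1104264$.

In the periodic case, changing the enumeration moves growth between
the positive and the negative degrees. The next theorem shows that
every possible pair of orders of growth arises in this way.

\begin{thm}\label{twosided}
Let $\alpha,\beta>0$, and consider the operations $\phi\in K^{0}(K)$
for which there is a constant $C$ such that
\begin{equation}\label{bounds}
|\lambda_{n}(\phi)|\le C^{n}n!^{\alpha}
\quad\text{and}\quad
|\lambda_{-n}(\phi)|\le C^{n}n!^{\beta}
\qquad(n\ge1).
\end{equation}
\begin{enumerate}
\item\label{many} If $1/\alpha+1/\beta\le1$, these operations include
a triangular basis, for a suitable enumeration, with a single value
of~$C$.
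\item\label{few} If $1/\alpha+1/\beta>1$, they are all trivial.
\end{enumerate}
\end{thm}

\begin{proof}
Define $\delta$ by $1/\delta=1/\alpha+1/\beta$, and use the
enumeration given by $r_{n}=\floor{\delta n/\beta}$. Then
\begin{equation}\label{window}
\delta n/\beta-1<r_{n}\le\delta n/\beta,
\qquad
\delta n/\alpha\le n-r_{n}<\delta n/\alpha+1.
\end{equation}

\eqref{many}\quad
Here $\delta\ge1$. By Lemma~\ref{asymp} there is $C_{0}\ge1$ with
$|\lambda_{e_{m}}(\bar\phi_{n})|\le M_{m}\le(C_{0}m)^{m}$ for all
$m\ge1$ and all~$n$. If $e_{m}=i>0$, then \eqref{window} gives
$m\le\alpha i$, and if $e_{m}=-i<0$, it gives $m\le\beta(i+1)$. The
bounds~\eqref{bounds} follow from Stirling's formula.

\eqref{few}\quad
Here $\delta<1$. We use a variant of the classical Hankel determinant
argument. Suppose that $\phi$ satisfies~\eqref{bounds} with $C\ge1$,
and write $\lambda_{j}=\lambda_{j}(\phi)$. If $j=e_{m}+e_{n}$ and
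$s=m+n$, then $|j|\le s$ and
$-\delta s/\beta\le j\le\delta s/\alpha+2$. For $j\ne0$ it follows
that $|\lambda_{j}|\le C^{s}s^{\delta s+2\alpha}$. Since
$s^{s}\le(2e)^{s}m!\,n!$, there is a constant $C_{1}$ such that, for
all $m,n\ge0$,
\begin{equation}\label{entries}
\frac{|\lambda_{e_{m}+e_{n}}|}{m!\,n!}\le\epsilon_{m}\epsilon_{n},
\qquad\text{where}\quad
\epsilon_{n}=C_{1}^{n+1}n!^{\delta-1}.
\end{equation}
The number $S=\bigl(\sum_{n}\epsilon_{n}^{2}\bigr)^{1/2}$ is finite.

For $g\in\cC$, let $g\cdot\phi$ be the operation
$h\mapsto\langle\phi,gh\rangle$. Assume that $g\cdot\phi\ne0$ whenever
$g\ne0$. Given $N\ge1$, put $h_{m}=w^{-r_{N-1}}\binom{w}{m}\in\cC$
for $0\le m<N$. The operations $h_{m}\cdot\phi$ are then linearly
independent. As $n!$ divides~$M_{n}$, Lemma~\ref{leading} allows us
to apply Lemma~\ref{det}, with $d_{n}=n!$, to the sequences
$\bigl(\lambda_{e_{n}}(h_{m}\cdot\phi)\bigr)_{n\ge0}$. We obtain
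$n_{0}<\dots<n_{N-1}$ such that
$$
\Bigl|\det\bigl(\langle\phi,h_{m}w^{e_{n_{j}}}\rangle\bigr)_{m,j<N}\Bigr|
\ge\prod_{j<N}n_{j}!.
$$
The matrix expressing the $h_{m}$ in terms of
$w^{e_{0}},\dots,w^{e_{N-1}}$ has determinant
$\pm1/\prod_{m<N}m!$. So Hadamard's inequality and~\eqref{entries}
give
$$
1\le\biggl|\det\biggl(\frac{\lambda_{e_{m}+e_{n_{j}}}}{m!\,n_{j}!}
\biggr)_{m,j<N}\biggr|\le\prod_{m<N}S\epsilon_{m}.
$$
The right-hand side tends to zero as $N\to\infty$, a contradiction.

Thus $g\cdot\phi=0$ for some $g\ne0$. This says that the
$\lambda_{n}$ satisfy a linear recurrence with constant coefficients.
They therefore grow at most exponentially, and $\phi$ is trivial by
Lemma~\ref{entire}.
\end{proof}

\begin{remark}
In particular, if both bounds are to have the same exponent, the
least possible exponent is~$2$. We do not determine the best
asymptotic value of $C$ on the curve $1/\alpha+1/\beta=1$.
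\end{remark}

\section{Analytic continuation of the Chern character}
\label{analytic}

In this section only the non-negative degrees are constrained. In the
periodic case we take $r_{n}=\floor{\sqrt n}$. Let
$$
\kappa=\prod_{p}p^{1/(p-1)^{2}}=3.41\ldots.
$$
In either theory, if $e_{m}=i>0$ then $m=i+O(\sqrt i)$, so that
Lemma~\ref{asymp} gives
\begin{equation}\label{sparse}
(M_{m}/i!)^{1/i}\to\kappa\qquad\text{as $i=e_{m}\to+\infty$.}
\end{equation}

Let $\Omega\ne\C$ be a simply connected domain containing~$0$, and
let $\gamma$ be the conformal map from the unit disc onto~$\Omega$
with $\gamma(0)=0$ and $\gamma'(0)=\rho>0$. Thus $\rho$ is the
conformal radius of~$\Omega$. We say that $f_{\phi}$ \emph{extends
to~$\Omega$} if it is the Taylor series of a holomorphic function
on~$\Omega$.

\begin{thm}\label{domain}
Let $\cA$ be $k^{0}(k)$ or $K^{0}(K)$.
\begin{enumerate}
\item\label{small} If $\rho\le1/\kappa$ and $\Omega$ is symmetric
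about the real axis, then $\cA$ has a triangular basis of operations
$\phi$ for which $f_{\phi}$ extends to~$\Omega$.
\item\label{large} If $\rho>1/\kappa$ and $f_{\phi}$ extends
to~$\Omega$, then $\phi$ is trivial.
\end{enumerate}
\end{thm}

In part~\eqref{large} we derive a differential equation from a growth
condition. This strategy is due to Perelli and Zannier~\cite{pz}, and
the use of~$\gamma$ follows the holonomy bounds of Andr\'e~\cite{andre}
and of Calegari, Dimitrov and Tang~\cite{cdt}. Integrality of
$F_{\phi}$ alone would require $\rho>1$. We gain the factor~$\kappa$
by using only those translations of $w$ which preserve the units at
all small primes.

\begin{proof}
\eqref{small}\quad
The Taylor coefficients of $\gamma$ are real. If $e_{m}=i>0$, the
series $f_{\phi_{m}}(\gamma(x))$ begins with
$(M_{m}/i!)\rho^{i}x^{i}$. In
$\phi=\phi_{n}+\sum_{m>n}a_{m}\phi_{m}$, take $a_{m}=0$ when
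$e_{m}<0$. Choose the other $a_{m}$ in turn so that the coefficient
of $x^{i}$ in $f_{\phi}(\gamma(x))$, for $i=e_{m}$, has absolute
value at most $(M_{m}/i!)\rho^{i}$. By~\eqref{sparse}, this series
converges in the unit disc.

\eqref{large}\quad
Replacing $\gamma(x)$ by $\gamma(tx)$, with $t$ slightly less
than~$1$, we may assume that $\gamma$ maps a neighbourhood of the
closed unit disc into~$\Omega$, and still
$\rho=\gamma'(0)>1/\kappa$. Choose a product $P$ of distinct primes
with $\rho\prod_{p\mid P}p^{1/(p-1)^{2}}>1$, and put
$$
d_{n}=\rho^{n}\prod_{p\mid P}p^{\nu_{p}(M_{n}/n!)}.
$$
By Lemma~\ref{asymp}, there are $c>0$ and $\theta>1$ such that
$d_{n}\ge c\theta^{n}$ for all~$n$.

Let $h_{ij}(z)=e^{jPz}f_{\phi}^{(i)}(z)$ for $i,j\ge0$, and consider
an integer combination $h=\sum c_{ij}h_{ij}$. Then
$h(z)=\sum_{n}\xi(w^{n})z^{n}/n!$, where $\xi$ is the linear form on
$\Q[w]$ given by
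$$
\xi(g)=\sum c_{ij}\bigl\langle\phi,w^{i}g(w+jP)\bigr\rangle.
$$
Suppose that $h$ vanishes to order at least $n$ at~$0$, so that $\xi$
annihilates the polynomials of degree less than~$n$. The coefficient
$b$ of $z^{n}$ in~$h$ is then $\xi\bigl(\binom{w}{n}\bigr)$, which is
an integer. If $p$ divides $P$, translation by $jP$
preserves~$\Zplu$, and so
$p^{-\mu_{p}(n)}n!\,b=\xi(g_{p,n})\in\Zpl$. It follows that the
coefficient $b\rho^{n}$ of $x^{n}$ in $h(\gamma(x))$ lies
in~$d_{n}\Z$.

Let $V=\exp\bigl(P\max_{|x|=1}|\gamma(x)|\bigr)$, and fix $m$ with
$\theta^{m/2}>V$. Let $U$ bound $|f_{\phi}^{(i)}(\gamma(x))|$ for
$i<m$ and $|x|=1$. Suppose that the $N=ml$ functions $h_{ij}$ with
$i<m$ and $j<l$ are linearly independent over~$\Z$. We have just
checked that Lemma~\ref{det} applies to the sequences of Taylor
coefficients of the $h_{ij}\circ\gamma$. By Parseval's identity each
sequence has $\ell^{2}$-norm at most~$UV^{l}$. Hadamard's inequality
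therefore gives
$$
c^{N}\theta^{N(N-1)/2}\le(UV^{l})^{N},
\qquad\text{that is,}\qquad
c\,\theta^{(ml-1)/2}\le UV^{l}.
$$
This is false for large~$l$. Hence the $h_{ij}$ are dependent, which
means that $\sum c_{ij}X^{jP}(X\,d/dX)^{i}F_{\phi}=0$ for some
integers $c_{ij}$, not all zero. Now apply Proposition~\ref{ode}.
\end{proof}

\begin{cor}
If $\phi\in\cA$ is non-trivial, then
$$
\limsup_{n\to+\infty}\bigl(|\lambda_{n}(\phi)|/n!\bigr)^{1/n}\ge\kappa.
$$
If equality holds, the circle $|z|=1/\kappa$ is a natural boundary
for~$f_{\phi}$. This is the case for $\bar\phi_{n}$ for all $n\ge2$.
\end{cor}

\begin{proof}
The inequality is Theorem~\ref{domain}\eqref{large} for a disc.
Suppose that equality holds and that $f_{\phi}$ continues across a
point of the circle. Then it extends to the union of the disc
$|z|<1/\kappa$ with a small disc about that point. By Schwarz's lemma
this simply connected domain has $\rho>1/\kappa$, a contradiction.
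The last statement follows from Proposition~\ref{reduced}
and~\eqref{sparse}.
\end{proof}

\section{Appendix: two estimates}
\label{appendix}

The first estimate is used in both of the determinant arguments
above.

\begin{lemma}\label{det}
Let $x^{(0)},\dots,x^{(N-1)}$ be sequences of complex numbers,
indexed by $n\ge0$ and linearly independent over~$\Z$, and let
$d_{n}>0$. Suppose that whenever the terms of index less than~$n$ in
an integer combination of these sequences vanish, the term of
index~$n$ lies in~$d_{n}\Z$. Then there are $n_{0}<\dots<n_{N-1}$ such
that
$$
\Bigl|\det\bigl(x^{(i)}_{n_{j}}\bigr)_{i,j<N}\Bigr|\ge\prod_{j<N}d_{n_{j}}.
$$
\end{lemma}

\begin{proof}
Let $\Lambda_{n}$ be the group of integer combinations whose terms of
index less than $n$ vanish. Each $\Lambda_{n}/\Lambda_{n+1}$ embeds
in $d_{n}\Z$, and so is zero or infinite cyclic. The rank drops by
one at each strict inclusion, and $\bigcap_{n}\Lambda_{n}=0$. Hence
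exactly $N$ of the quotients are non-zero, say for
$n=n_{0},\dots,n_{N-1}$, and lifts of their generators form a basis
of~$\Lambda_{0}$. Passing to this basis changes the determinant only
by a sign. The new matrix is triangular, and its diagonal entries are
non-zero multiples of the~$d_{n_{j}}$.
\end{proof}

The limit in the second estimate is due to
Katznelson~\cite{katznelson}.

\begin{lemma}\label{asymp}
The number $M_{n}$ is divisible by~$n!$. Uniformly in $p$ and
$n\ge1$,
$$
\nu_{p}(M_{n}/n!)=\frac{n}{(p-1)^{2}}+O\Bigl(1+\frac{\log n}{\log p}\Bigr).
$$
Moreover $(M_{n}/n!)^{1/n}\to\kappa$ as $n\to\infty$.
\end{lemma}

\begin{proof}
We have
$$
\nu_{p}(M_{n}/n!)=\sum_{s\ge0}
\biggl(\floor{\frac{n}{p^{s}(p-1)}}-\floor{\frac{n}{p^{s+1}}}\biggr),
$$
a sum of non-negative terms. Without the integer parts the sum is
$n/(p-1)^{2}$, and removing them changes the $s$th term by at most
$\min(1,n/p^{s})$. This proves the first two statements.

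Consequently the primes $p\le\sqrt n+1$ contribute
$n\log\kappa+O(\sqrt n\log n)$ to $\log(M_{n}/n!)$. For larger primes
only the term $s=0$ survives, and it vanishes if $p>n+1$. These primes
contribute at most
\begin{equation*}
\log(n+1)\sum_{a>\sqrt n+1}
\Bigl(\floor{\frac{n}{a-1}}-\floor{\frac{n}{a}}\Bigr)
\le\sqrt n\,\log(n+1).\qedhere
\end{equation*}
\end{proof}

\end{document}
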